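\documentclass[pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal quantum spectroscopy without prior knowledge of the detuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transition frequency can be inferred from the absorption and the phase shift of a probe beam. The known quantum limits on its precision assume that the detuning is almost known in advance. Here we remove that assumption and optimize over all states, measurements and adaptive multi-pass strategies. For a line of integrated absorbance $A$ located uniformly in a band of width $W$, the mean number of photons needed for a root-mean-square error $\epsilon$ is asymptotically $W\ln 2/A+1/(G\epsilon^2)$, where $G$ is the largest Fisher information per photon. Causality therefore excludes a Grover speedup. If the light is measured after each pass, $\ln2$ is replaced by $1$. The optimum beats independent single photons at every atom number density. For a known detuning, we also find exactly when entangled states of a given photon number beat absorption measurements with single photons.
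\end{abstract}

\maketitle

\section{Introduction}

Quantum metrology asks how small an estimation error can be made with a given number of probe particles. In spectroscopy the probes are photons, and their number matters whenever light disturbs the sample. Single photons beat shot noise in measurements of absorption~\cite{Whittaker}, and suitable entangled states do so in lossy measurements of phase~\cite{Dorner}.

An atomic line produces both effects. Dinani, Gupta, Dowling and Berry~\cite{Dinani} considered atoms in one arm of a Mach-Zehnder interferometer, and numerically maximized the Fisher information about the transition frequency over states of up to ten photons. Entangled states beat single photons at high density, but no advantage was found at lower densities. They also noted that the gain is confined to narrow ranges of detuning, so the frequency must be nearly known beforehand.

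Birchall \emph{et al.}~\cite{Birchall} later found the largest Fisher information per photon for any parameter encoded in both phase and loss, and showed that squeezed light approaches it. This limit is also local, as are the related limits for resonance sensors~\cite{Dowran}. Finding a line has been studied separately, as discrimination among finitely many loss patterns~\cite{Shi,Dey}. For a dispersive line, even the scaling of the cost with bandwidth is not obvious. Grover's algorithm accelerates the search for an anomalous pixel~\cite{Massar} or an oscillating field of unknown frequency~\cite{Allen}, but such speedups can fail when the interaction cannot be inverted~\cite{Tang}.

Here we determine the number of photons needed to find a line and measure its frequency, with exact leading constants. The limit of Ref.~\cite{Birchall} is recovered when the band is narrow. For a wide band there is a further cost proportional to the bandwidth, which coherent control between passes reduces by exactly a factor $\ln2$. The results allow any Doppler or hyperfine profile.

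We first treat the interferometer of Ref.~\cite{Dinani} analytically, which supplies the entangled states needed later. We then prove lower bounds on the photon number and construct strategies that attain them. The multi-pass arguments use the adversary and catalyst methods of Belovs and Yolcu~\cite{Belovs}, who characterized the expected number of queries of a quantum algorithm by an optimization problem. Our task is to solve the corresponding problem for a spectral line.

\section{Interferometric scheme}\label{sec:scheme}

Let $x$ be the transition frequency, $\omega$ the photon frequency, and $\Delta=\omega-x$. Frequencies are measured from the lower edge of the band and may take any real value. As in Ref.~\cite{Dinani}, the atoms respond linearly and the loss modes start in vacuum. The amplitude transmission of the cell is
\begin{equation}\label{t}
t(\Delta)=\sqrt T e^{i\varphi}=e^{-\kappa(\Delta)},\qquad
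\kappa(\Delta)=\frac{A}{2\pi}\int\frac{d\rho(\nu)}{\gamma-i(\Delta-\nu)} .
\end{equation}
Here $\gamma>0$ is the homogeneous half-width, and the probability distribution $\rho$ describes Doppler shifts and hyperfine components. The absorbance $\alpha=-\ln T$ has area $\int\alpha\,d\Delta=A$. We take $A$, $\gamma$ and $\rho$ to be known and fixed. The function $t$ is analytic, with $|t|\le1$, for ${\rm Im}\,\Delta>-\gamma$. This expresses causality.

With primes denoting derivatives with respect to $\Delta$, define
\begin{equation}\label{fg}
f=\frac{T'^2}{T(1-T)},\qquad g_1=f+4T\varphi'^2,\qquad
g=f+\frac{4T\varphi'^2}{1-T}=\frac{4|t'|^2}{1-T}.
\end{equation}
The Fisher information from detecting whether one photon is transmitted is $f$. The bound of Ref.~\cite{Birchall} on the Fisher information per incident photon is $g$. Equation~\eqref{t} gives $|\kappa'|\le\alpha/2\gamma$, so
\begin{equation}\label{gbound}
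g\le\frac{\alpha^2}{\gamma^2(e^\alpha-1)} .
\end{equation}
Thus $g$ vanishes at large detuning. We write $G=\max_\Delta g$ and $G_1=\max_\Delta g_1$.

The line of Ref.~\cite{Dinani} is the Lorentzian, for which $\rho$ is concentrated at zero. Then $\alpha=d\gamma^2/(\gamma^2+\Delta^2)$ and $A=\pi d\gamma$, where the optical depth $d$ is proportional to the atom number density. Equation~\eqref{gbound} is an equality, and
\begin{equation}\label{lor}
f=\frac{4\gamma^2\Delta^2}{(\gamma^2+\Delta^2)^2}\,g .
\end{equation}
The only stationary point of $\alpha^2/(e^\alpha-1)$ for $\alpha>0$ is its maximum, $0.648$, at $\alpha_*\approx1.594$. Hence $g$ is largest where $\alpha=\min(d,\alpha_*)$. Since $\varphi'$ vanishes only at $|\Delta|=\gamma$, we have $G_1<G$ unless $d=2\alpha_*$.

Now let $x$ be uniformly distributed on $[0,W]$. A \emph{strategy} sends light through the cell any finite number of times and outputs an estimate in $[0,W]$. The light may occupy many frequencies and be entangled with a memory. Any operations independent of $x$ are allowed between passes, including measurements and feedback, and a strategy can stop early by sending vacuum. We require the mean-square error $\epsilon_x^2$, averaged over $x$, to be at most $\epsilon^2$. The cost $N$ is the mean number of photons entering the cell, summed over passes and averaged over $x$.

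We give the photon number in each pass an arbitrary finite cutoff. This loses no generality. If sufficiently large cutoffs are imposed successively, from the last pass to the first, the error and the cost increase arbitrarily little.

Let $N_{\rm all}$ be the infimum of the cost over all strategies. Let $N_{\rm sp}$ be the infimum over \emph{single-pass} strategies, in which the light and memory are measured after each pass and only a classical record is kept. This class includes the interferometer of Ref.~\cite{Dinani} with any input, any detector, and feedback between shots. Let $N_{\rm ind}$ be the infimum over single-pass strategies with at most one probe photon per shot. We call these independent single photons.

Our main result is the following. \emph{For every line of the form~\eqref{t}, as $W/\epsilon\to\infty$,}
\begin{align}
N_{\rm all}&=[1+o(1)]\left(\frac{W\ln2}{A}+\frac1{G\epsilon^2}\right),\label{Nall}\\
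N_{\rm sp}&=[1+o(1)]\left(\frac{W}{A}+\frac1{G\epsilon^2}\right),\label{Nsp}\\
N_{\rm ind}&\ge[1-o(1)]\left(\frac{W}{A}+\frac1{G_1\epsilon^2}\right).\label{Nind}
\end{align}
No other relation between $W$ and $\epsilon$ is assumed. The lower bounds are proved in Sec.~\ref{sec:lower} and the upper bounds in Sec.~\ref{sec:upper}.

\section{Optimized states}\label{sec:states}

In this section the detuning is fixed. We use the monochromatic states $\sum_k\psi_k|n-k,k\rangle$ of Ref.~\cite{Dinani}. The first mode, $\hat a$, contains the cell, and the second, $\hat b$, is the reference arm. Photons are counted after a balanced beam splitter.

\subsection{Fixed photon number}

\emph{Some $n$-photon state gives Fisher information $F>nf$ if and only if}
\begin{equation}\label{criterion}
4n\varphi'^2>f .
\end{equation}
\emph{The condition is the same for photon counting and for arbitrary measurements.}

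To see necessity, apply the phase shift before the loss and retain the loss mode. The resulting pure state has quantum Fisher information $f\langle n-k\rangle+4\varphi'^2\var(k)$, which bounds $F$. Since $\var(k)\le n\langle k\rangle$,
\begin{equation}
F\le nf+\langle k\rangle(4n\varphi'^2-f).
\end{equation}

For sufficiency, take $\sqrt{1-p}\,|n,0\rangle+\sqrt p\,e^{i\theta}|0,n\rangle$ with $p$ small. No photon is lost with probability $(1-p)T^n+p$, and the other loss probabilities are $1-p$ times their binomial values. The total count therefore has Fisher information
\[
(1-p)nf-pn^2(T'/T)^2+O(p^2).
\]
When no photon is lost, the parity of the count in one output distinguishes $|n,0\rangle\pm|0,n\rangle$. Its conditional mean is $2\sqrt p\,\re(e^{i\theta}t^{-n})+O(p^{3/2})$. For the best $\theta$ it adds $4pn^2|t'/t|^2+O(p^2)$ to the information. Using $4|t'/t|^2=(T'/T)^2+4\varphi'^2$, we obtain
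\begin{equation}
F\ge nf+pn(4n\varphi'^2-f)+O(p^2),
\end{equation}
which proves the claim.

For a Lorentzian line with $d=2\alpha_*$, single photons at $|\Delta|=\gamma$ give $f=0.648/\gamma^2$. By Eq.~\eqref{gbound}, no state at any detuning or density does better. This explains why single photons performed best at an intermediate density in Ref.~\cite{Dinani}. For any other $d$, the first factor in Eq.~\eqref{lor} is stationary at $|\Delta|=\gamma$ but $g$ is not. Hence $f$ peaks where $\varphi'\ne0$, and Eq.~\eqref{criterion} holds there for large $n$. Entangled states therefore win at all other densities, including the low densities at which the numerical search found no advantage.

\subsection{Large photon number}\label{sec:large}

Photon counting also approaches the bound $ng$. The mechanism is the familiar one of squeezing~\cite{Caves,Birchall}, and we give a version with definite photon number.

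The difference of the output counts is $\hat a^\dagger\hat b+\hat b^\dagger\hat a$, evaluated after the cell. Put $\hat c_\pm=(e^{i\varphi}\hat a\pm\hat b)/\sqrt2$. In terms of the input state, the difference has mean and variance
\begin{equation}
m=2\re\big(t\langle\hat b^\dagger\hat a\rangle\big),\qquad
\sigma^2=T\var(\hat c_+^\dagger\hat c_+-\hat c_-^\dagger\hat c_-)+(1-T)\langle\hat b^\dagger\hat b\rangle .
\end{equation}
Fix a working detuning with $t'\neq0$, and $0<\delta<1/6$. Consider the mode with amplitudes $\sqrt{1-\delta}$ and $\sqrt\delta\,t'/|t'|$ in the two arms. Its amplitudes $\beta_\pm$ in the modes $\hat c_\pm$ are nonzero. In the number basis of these two modes, take
\begin{equation}\label{state}
|\Phi_n\rangle=\frac1{\sqrt w}\sum_{j=j_0+1}^{j_0+w}e^{ij\theta}|j,n-j\rangle,\qquad
j_0=\lfloor n|\beta_+|^2\rfloor,\quad w=\lfloor n^{1/3}\rfloor,\quad\theta=\arg(\beta_+/\beta_-).
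\end{equation}
Then $\langle\hat c_\pm^\dagger\hat c_\pm\rangle=n|\beta_\pm|^2+o(n)$ and $\langle\hat c_-^\dagger\hat c_+\rangle=n\beta_-^*\beta_++o(n)$. To leading order these are the moments of $n$ photons in the chosen mode, but the first term of $\sigma^2$ is at most $w^2=o(n)$. Therefore
\begin{equation}\label{snr}
\frac{m'^2}{\sigma^2}=\frac{4|t'|^2\delta(1-\delta)n^2}{(1-T)\delta n}[1+o(1)]=[1-\delta+o(1)]\,ng .
\end{equation}

\section{Limits on the photon number}\label{sec:lower}

We now let $x$ range over the band. Purify all operations, defer all measurements, and retain the loss modes. The final state is then a unit vector $\Psi^x$, and the operations between passes are isometries independent of $x$. Let $\psi^x$ be the part of $\Psi^x$ in which no photon has been absorbed, and $\psi^x_k$ the corresponding part just before pass $k$. A pass multiplies this part by $e^{-\hat\kappa_x}$, where
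\begin{equation}
\hat\kappa_x=\int\kappa(\omega-x)\,\hat a^\dagger(\omega)\hat a(\omega)\,d\omega .
\end{equation}

Put $X=\sqrt{W(\epsilon+\gamma)}$. We split the cost as $N=N_{\rm near}+N_{\rm far}$, according to whether $|\omega-x|\le X$. The two terms in our bounds come from these two disjoint sets of photons, which is why they add.

\subsection{Photons near the line}

Here we use the standard purification bound~\cite{Escher,Maccone,Birchall}, keeping track of frequency. A pass is an isometry $\mathcal V_x$ which acts on each photon as $|\omega\rangle\mapsto t|\omega\rangle+r|\omega\rangle_{\rm loss}$, with $|r|^2=1-T$. Choose the phase of $r$ to have derivative $-T\varphi'/(1-T)$. Then $t^*t'+r^*r'=0$ and $|t'|^2+|r'|^2=g/4$. Consequently $\mathcal V_x^\dagger\partial_x\mathcal V_x=0$, and the contributions of different photons and passes to $\partial_x\Psi^x$ are orthogonal. It follows that
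\begin{equation}\label{Fx}
F(x)\le4\|\partial_x\Psi^x\|^2=\int g(\omega-x)\,n_x(\omega)\,d\omega,
\end{equation}
where $n_x$ is the mean incident photon spectrum, summed over passes.

For independent single photons, $g$ can be replaced by $g_1$. Indeed, $F$ is the sum of the mean conditional Fisher informations of the shots. In each shot we may take $r$ real, and then $4(|t'|^2+r'^2)=g_1$.

The van Trees inequality~\cite{Gill} states that $\int p\,\epsilon_x^2\,dx\ge[\int pF\,dx+\int p'^2/p\,dx]^{-1}$ for a smooth density $p$ vanishing at the ends of the band. For any $\delta>0$, rescaling a fixed density gives $p\le(1+\delta)/W$ with $\int p'^2/p\,dx=O(W^{-2})$. Since $W/\epsilon\to\infty$,
\begin{equation}\label{near}
\frac{1-o(1)}{\epsilon^2}\le GN_{\rm near}+N_{\rm far}\sup_{|\Delta|>X}g .
\end{equation}

By passing to subsequences, we may assume that $W\epsilon^2$ either tends to zero or is bounded away from zero. In the first case $W/A$ is negligible, and Eq.~\eqref{near} proves all three lower bounds. In the second case $W\to\infty$, $X\to\infty$, $\epsilon=o(X)$ and $X=o(W)$. We may also assume $N=O(W)$, since otherwise the bounds already hold. Equation~\eqref{near} then gives $N_{\rm near}\ge1/(G\epsilon^2)-o(W)$, with $G_1$ in place of $G$ for independent photons. It remains to bound $N_{\rm far}$ in this case.

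\subsection{Single-pass search}

Run any strategy with an empty cell. Let $\Psi^\emptyset$ be its final state and $N_\emptyset$ its cost, and put $\Lambda(x)=\langle\Psi^\emptyset|\Psi^x\rangle$. Then
\begin{equation}\label{sumrule}
\int_{-\infty}^\infty-\ln|\Lambda(x)|^2\,dx\le AN_\emptyset .
\end{equation}
This is an analogue, for adaptive quantum strategies, of the Bode-Fano integral bound~\cite{Fano}.

To prove it, note that only $\psi^x$ contributes to $\Lambda$. Thus $\Lambda$ is analytic and bounded by one for ${\rm Im}\,x<\gamma$. As $y\to\infty$, the function $y\kappa(\omega+iy)$ is uniformly bounded and tends pointwise to $A/2\pi$. Below the photon cutoff, $y(1-e^{-\hat\kappa_{-iy}})$ therefore tends strongly to $A/2\pi$ times the number operator. Telescoping over the passes gives
\[
\Lambda(-iy)=1-\frac{AN_\emptyset}{2\pi y}+o(1/y).
\]
Jensen's inequality for bounded analytic functions~\cite{Garnett} reads
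\[
\ln|\Lambda(-iy)|\le\frac1\pi\int\frac{y\ln|\Lambda(x)|}{x^2+y^2}\,dx .
\]
Multiplying by $-2\pi y$ and using monotone convergence proves Eq.~\eqref{sumrule}.

Suppose that a strategy outputs a guess, and let $E_x$ project onto guesses within $X$ of $x$. Then $|\Lambda(x)|\le\|E_x\Psi^\emptyset\|+\|(1-E_x)\Psi^x\|$. Over the band, the mean square of the first term is at most $2X/W$. That of the second is the probability $P_{\rm miss}$ of missing by more than $X$. By Eq.~\eqref{sumrule} and convexity, the mean of $|\Lambda|^2$ is at least $e^{-AN_\emptyset/W}$. Hence
\begin{equation}\label{miss}
\sqrt{P_{\rm miss}}\ge e^{-AN_\emptyset/2W}-\sqrt{2X/W}.
\end{equation}

Now consider a single-pass strategy. The mean photon number of each shot is fixed by the preceding record. Given $\tau>0$, interrupt the strategy just before the running total of these numbers would exceed $\tau$. As a guess for $x$, draw a frequency from the normalized spectrum of the shot that was about to be sent. If the strategy ends first, use its own estimate.

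This procedure has $N_\emptyset\le\tau$, so it misses with probability at least $e^{-A\tau/W}-o(1)$, uniformly in $\tau$. Uninterrupted runs contribute at most $\epsilon^2/X^2=o(1)$ to this probability. Moreover, each shot is the interrupted one for a range of $\tau$ whose length is its mean photon number. Therefore, by Fatou's lemma,
\begin{equation}
N_{\rm far}=\int_0^\infty\Pr(\text{interrupted at $\tau$ and the guess misses})\,d\tau\ge[1-o(1)]\frac WA .
\end{equation}
This proves the lower bounds in Eqs.~\eqref{Nsp} and~\eqref{Nind}.

\subsection{Multi-pass search}\label{sec:multi}

With a quantum memory, the number of photons sent can be in superposition, and the interruption would disturb it. Instead we follow inner products, as in the adversary method~\cite{Belovs}. These change only during passes, so
\[
1-\langle\psi^x|\psi^y\rangle=\sum_k\int_0^1d\zeta\,
\langle\psi_k^x|e^{-\zeta\hat\kappa_x^\dagger}(\hat\kappa_x^\dagger+\hat\kappa_y)e^{-\zeta\hat\kappa_y}|\psi_k^y\rangle .
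\]
Define two vector-valued functions of $(k,\zeta,\omega,\nu)$,
\begin{equation}
v_y=\hat a(\omega)e^{-\zeta\hat\kappa_y}\psi_k^y,\qquad u_y=\frac{v_y}{\gamma-i(\omega-\nu-y)} .
\end{equation}
Their inner products include a sum over $k$ and an integral over $d\zeta\,d\omega\,d\rho(\nu)$. From Eq.~\eqref{t},
\begin{equation}\label{gram}
\frac{2\pi}{A}\big(1-\langle\psi^x|\psi^y\rangle\big)=\langle u_x|v_y\rangle+\langle v_x|u_y\rangle
=[2\gamma+i(y-x)]\langle u_x|u_y\rangle .
\end{equation}

Rescale the band to $[0,1]$. For $z\in L^2[0,1]$, put $Uz=\int_0^1z(y)u_{Wy}\,dy$ and $Vz=\int_0^1z(y)v_{Wy}\,dy$. Let $|1\rangle$ be the constant function, let $J=|1\rangle\langle1|$, and let $C$ have kernel $\langle\psi^{Wx}|\psi^{Wy}\rangle$. For $\Gamma>0$, let $P_\Gamma$ have kernel
\begin{equation}\label{PG}
P_\Gamma(x,y)=\frac1{2\pi[2\Gamma+i(y-x)]}=\frac1{2\pi}\int_0^\infty e^{-2\Gamma s}e^{i(x-y)s}\,ds .
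\end{equation}
By Plancherel's theorem, $P_\Gamma$ increases strongly to an operator $0\le P\le1$ as $\Gamma\downarrow0$. Equation~\eqref{gram} now gives
\begin{equation}\label{ops}
J-C=\frac A{2\pi}(U^\dagger V+V^\dagger U),\qquad U^\dagger U\le\frac{4\pi^2}{AW}P .
\end{equation}
For the inequality, note that $U^\dagger U$ has kernel $(4\pi^2/AW)[1-C(x,y)]P_{\gamma/W}(x,y)$, and that a pointwise product of positive semidefinite kernels is positive semidefinite.

Let $Z$ be a fixed finite real combination of operators $|z\rangle\langle z|$ with bounded $z$. Take the trace of the identity in Eq.~\eqref{ops} against $Z$. Write $V=V_{\rm near}+V_{\rm far}$, according to whether $|\omega-Wy|\le X$. There are three terms to estimate.
\begin{enumerate}
\item Split $\psi^x$ and $\psi^y$ according to whether the estimate is closer to $x$ or to $y$. Chebyshev's inequality gives $|\langle\psi^x|\psi^y\rangle|\le2(\epsilon_x+\epsilon_y)/|x-y|$. The Hilbert-Schmidt norm therefore obeys $\|C\|_2^2\le2\delta+16\epsilon^2/(\delta W)^2$ for every $\delta>0$. Hence $\tr ZC=o(1)$.
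\item For each $\omega$, only a range of $y$ of length $2X/W$ contributes to $V_{\rm near}z$. The Cauchy-Schwarz inequality gives $\|V_{\rm near}z\|^2\le2XN\|z\|_\infty^2/W$. Since $\|U\|=O(W^{-1/2})$, we have $\tr ZU^\dagger V_{\rm near}=O(\sqrt{XN}/W)=o(1)$.
\item The contraction $e^{-\zeta\hat\kappa_y}$ commutes with the photon number in every frequency range. Thus $\|V_{\rm far}\|_2^2\le N_{\rm far}$, and $|\tr ZU^\dagger V_{\rm far}|^2\le(4\pi^2/AW)N_{\rm far}\tr ZPZ$.
\end{enumerate}
Together these give
\begin{equation}\label{dual}
\liminf\frac{AN_{\rm far}}W\ge\frac{\langle1|Z|1\rangle^2}{4\tr ZPZ}.
\end{equation}
By continuity, this holds for every nonzero Hermitian Hilbert-Schmidt operator $Z$.

The operator $P$ has kernel $\frac12\delta(x-y)+{\rm p.v.}\,i/[2\pi(x-y)]$. The second term is the finite Hilbert transform, whose diagonalization is classical~\cite{Koppelman}. Substitute $x=1/(1+e^{-\xi})$, and multiply functions by $\sqrt{dx/d\xi}$. The second term becomes convolution with $i/[4\pi\sinh(\xi/2)]$, and $|1\rangle$ becomes $1/[2\cosh(\xi/2)]$. After a Fourier transform in $\xi$,
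\begin{equation}
P\mapsto\lambda(s)=\tfrac12(1+\tanh\pi s),\qquad
|1\rangle\mapsto\sqrt{\pi/2}\;{\rm sech}\,\pi s=\sqrt{d\lambda/ds}.
\end{equation}
Thus $P$ is equivalent to multiplication by $\lambda$ on $L^2([0,1],d\lambda)$, with $|1\rangle$ again the constant function.

In this representation choose $Z(\lambda,\mu)=1/(\lambda+\mu+\delta)$. As $\delta\downarrow0$,
\begin{equation}\label{ln2}
\langle1|Z|1\rangle\to\int_0^1\!\!\int_0^1\frac{d\lambda\,d\mu}{\lambda+\mu}=2\ln2,\qquad
\tr ZPZ\to\int_0^1\!\!\int_0^1\frac{\lambda\,d\lambda\,d\mu}{(\lambda+\mu)^2}=\ln2 .
\end{equation}
The right side of Eq.~\eqref{dual} tends to $\ln2$. This proves the lower bound in Eq.~\eqref{Nall}.

\section{Optimized strategies}\label{sec:upper}

Both strategies use the following \emph{test}. Send one photon with a Lorentzian spectrum of center $c$ and half-width $b$. Raise an \emph{alarm} unless it emerges in the same pulse mode. By the Poisson integral formula, the amplitude for no alarm is
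\begin{equation}\label{test}
\int\frac{b/\pi}{(\omega-c)^2+b^2}\,t(\omega-x)\,d\omega=t(c-x+ib).
\end{equation}
The alarm probability is $q_b(c-x)$, where $q_b(\Delta)=1-|t(\Delta+ib)|^2$. The test detects dispersive distortion of the pulse as well as absorption. It sees a line with the same area $A$, but with $\gamma$ replaced by $\gamma+b$.

\subsection{Single pass}\label{sec:single}

Put $S=W/A+1/(G\epsilon^2)$, which tends to infinity with $W/\epsilon$. Fix $0<\delta<1/6$. The following constants depend only on $\delta$ and the line.

The broadened absorbance has height at most $A/\pi b$, so we can choose $b$ and then $D$ such that
\begin{equation}\label{area}
(1-\delta)A\le\int_{-D}^Dq_b\,d\Delta\le\int_{-\infty}^\infty q_b\,d\Delta\le A .
\end{equation}
As $B\to\infty$, the function $Bq_B(By)$ tends to $A/[\pi(1+y^2)]$ uniformly in $y$, together with its derivative. We can therefore choose $B$ such that $q_B'<0$ on $[B/2,3B/2]$, and a threshold $q_*$ such that
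\[
\sup_{|\Delta|\ge B/2}q_B<q_*<\min_{|\Delta|\le D}q_B .
\]
Finally, let $\Delta_*$ maximize $g$. By Eq.~\eqref{snr}, we can choose $n$ such that the state $|\Phi_n\rangle$ has $m'^2/\sigma^2\ge(1-2\delta)nG$ at $\Delta_*$.

The strategy has three steps.
\begin{enumerate}
\item Repeat tests of half-width $b$, with independent centers $c$ uniform on $[-D,W+D]$, until there is an alarm.
\item Check the alarm using $\lceil S^{0.9}\rceil$ tests of half-width $B$ at each of the centers $c$ and $c+B$. If the fraction of alarms at $c$ is below $q_*$, return to step~1. Otherwise choose $\tilde x\in[c-B/2,c+B/2]$ so that $q_B(c+B-\tilde x)$ is closest to the fraction at $c+B$.
\item Send $\lceil(1+3\delta)/(nG\epsilon^2)\rceil$ copies of $|\Phi_n\rangle$ at frequency $\tilde x+\Delta_*$. If the average count difference is $\bar m$, output $\tilde x-[\bar m-m(\Delta_*)]/m'(\Delta_*)$, clipped to $[0,W]$.
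\end{enumerate}
If step~1 uses $S^2$ tests in total, we stop and output zero.

Call a check good if both fractions are within $S^{-0.4}$ of their means. By Hoeffding's inequality, it is bad with probability at most $\eta=4\exp(-2S^{0.1})$. For large $S$, a good check accepts when $|c-x|\le D$ and rejects when $|c-x|\ge B/2$. Whenever it accepts, $\tilde x-x=O(S^{-0.4})$.

By Eq.~\eqref{area}, each test in step~1 leads to acceptance with probability at least $(1-\delta)(1-\eta)A/(W+2D)$. It triggers a check with probability at most $A/(W+2D)$. The mean number of these tests is thus at most $W/[(1-\delta)A]+o(S)$. The mean number of checks is $O(1)$, so they cost $o(S)$ photons.

A bad check or a forced stop has probability $O(\eta)$. These events contribute $O(W^2\eta)=o(\epsilon^2)$ to the mean-square error, because $W\le AS$ and $\epsilon^2\ge1/(GS)$. In the remaining runs, step~3 has squared bias $O(|\tilde x-x|^4)=O(S^{-1.6})=o(\epsilon^2)$. Its variance is at most $[1+o(1)]\epsilon^2/[(1+3\delta)(1-2\delta)]$. The mean-square error is therefore below $\epsilon^2$ for large $S$.

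The total cost is at most $[1+O(\delta)+o(1)]S$, which proves Eq.~\eqref{Nsp}. This count includes the photons in the reference arm.

\subsection{Multiple passes}

If $W$ stays bounded, the preceding strategy already attains Eq.~\eqref{Nall}, so let $W\to\infty$. We add an initial stage which locates the line within a small fraction of the band, using about $W\ln2/A$ photons. We first construct vectors of small norm obeying a rescaled form of Eq.~\eqref{gram}, and then convert them to a strategy.

Fix $0<\Gamma\le1$. For $y\in[0,1]$, now let $u_y(s)=e^{-(\Gamma+iy)s}$ in $\mathcal H=L^2(0,\infty)$. For a Hermitian operator $H$ of finite rank on $\mathcal H$, put $v_y=[\Gamma+i(y-H)]u_y$. Whatever $H$ is,
\begin{equation}\label{feas}
\langle u_x|v_y\rangle+\langle v_x|u_y\rangle=1 .
\end{equation}
We claim that, for any $\delta>0$ and all sufficiently small $\Gamma$, some such $H$ gives
\begin{equation}\label{value}
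\int_0^1\|v_y\|^2dy\le\frac{\ln2+\delta}{2\pi}.
\end{equation}

Define $U$, $V$ and $Y$ on $L^2[0,1]$ by integrating against $u_y$, $v_y$ and $(\Gamma+iy)u_y$, respectively. These operators are Hilbert-Schmidt, and $U$ is injective. They satisfy
\[
V=Y-iHU,\qquad U^\dagger U=2\pi P_\Gamma,\qquad U^\dagger Y+Y^\dagger U=J.
\]
The range of $Y$ lies in that of $U$. Use the singular vectors of $U$ as bases, and let $s_j>0$ be the singular values. The last identity reads $s_jY_{jk}+s_kY_{kj}^*=J_{jk}$. It is also satisfied by $\tilde Y_{jk}=s_jJ_{jk}/(s_j^2+s_k^2)$. Subtracting the two identities shows that the matrix
\begin{equation}
H_{jk}=-i(Y_{jk}-\tilde Y_{jk})/s_k\qquad(j,k\le M),
\end{equation}
with all other entries zero, is Hermitian. With this choice, $V$ agrees with $\tilde Y$ for $j,k\le M$ and with $Y$ elsewhere. As $M\to\infty$,
\begin{equation}\label{limit}
\int_0^1\|v_y\|^2dy=\|V\|_2^2\to\frac12\sum_{j,k}\frac{|J_{jk}|^2}{s_j^2+s_k^2}
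=\frac1{4\pi}\iint\frac{d\pi_\Gamma(\lambda)\,d\pi_\Gamma(\mu)}{\lambda+\mu},
\end{equation}
where $\pi_\Gamma$ is the spectral measure of $P_\Gamma$ in the vector $|1\rangle$.

By Sec.~\ref{sec:multi}, $\pi_\Gamma$ converges weakly to the uniform measure on $[0,1]$ as $\Gamma\downarrow0$. We must also control the singularity of the integrand. The function $\chi(s)=\ell e^{-\ell s}$ has $\|\chi\|^2=\ell/2$, and $(U^\dagger\chi)(y)=\ell/(\ell+\Gamma-iy)$ is within $\sqrt2/\ell$ of $1$. Projecting onto the spectrum of $P_\Gamma$ in $[0,\lambda]$ gives
\[
\pi_\Gamma([0,\lambda])^{1/2}\le\sqrt2/\ell+\sqrt{\pi\lambda\ell}.
\]
Taking $\ell=\lambda^{-1/3}$ gives $\pi_\Gamma([0,\lambda])\le11\lambda^{2/3}$. The region $\lambda+\mu\le\lambda_0$ therefore has measure at most $121\lambda_0^{4/3}$, so $1/(\lambda+\mu)$ is uniformly integrable. By Eq.~\eqref{ln2}, the right side of Eq.~\eqref{limit} tends to $\ln2/2\pi$. This proves Eq.~\eqref{value}.

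We now use the catalyst construction of Ref.~\cite{Belovs}. Fix $\delta<1/6$, $\Gamma$ and $H$, and put $h=A/(2\pi W)$ and $w_y^\pm=(v_y\pm hu_y/2)/\sqrt h$. Equation~\eqref{feas} says that
\[
\langle w_x^+|w_y^+\rangle=1+\langle w_x^-|w_y^-\rangle .
\]
Hence there is an isometry $Q$, independent of $y$, with $Q(1\oplus w_y^-)=w_y^+$. Enlarge $\mathcal H$ by an infinite-dimensional summand on which $H=0$. Then $Q$ extends to an isometry from $\mathbb C\oplus\mathcal H$ into $\mathcal H$.

The memory has state space $\mathbb C^L\oplus\mathcal H$, where $L=\lceil h^{-2}\rceil$. It starts in the equal superposition of the basis states $|k\rangle$ of $\mathbb C^L$. In round $k=1,\dots,L$ we do the following.
\begin{enumerate}
\item Apply $Q$ to the summand $\mathbb C|k\rangle\oplus\mathcal H$.
\item Controlled on the memory lying in the eigenspace of $H$ with eigenvalue $c$, exchange the vacuum with a one-photon Lorentzian pulse of center $Wc$ and half-width $W\Gamma$. Do nothing on $\mathbb C^L$.
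\item Pass the field through the cell, repeat the controlled exchange, and measure whether the field is in vacuum. If it is not, raise an alarm, measure $H$, and stop with the guess $x_1=Wc$.
\end{enumerate}
If there is never an alarm, we put $x_1=0$.

Let the line be at $x=Wy$. By Eq.~\eqref{test}, a pass without an alarm acts on $\mathcal H$ as
\begin{equation}\label{K}
K_y=t\big(W(H-y+i\Gamma)\big)=1-h[\Gamma+i(y-H)]^{-1}+o(h).
\end{equation}
This and the following estimates are uniform in $y\in[0,1]$. Since $H$ has finitely many eigenvalues, $\|K_y\|\le1-\beta h$ for some $\beta>0$ and all small $h$. Equation~\eqref{K} also gives $K_yw_y^+=w_y^-+o(\sqrt h)$.

Write the unnormalized component in $\mathcal H$ just before pass $k$ as $\phi_k/\sqrt L$. Then $\phi_{k+1}=Q(1\oplus K_y\phi_k)$ with $\phi_0=0$, and so
\[
\|\phi_{k+1}-w_y^+\|\le(1-\beta h)\|\phi_k-w_y^+\|+o(\sqrt h).
\]
Iterating gives $\sqrt h\,\phi_k=v_y+O(e^{-\beta hk})+o(1)$. The mean number of photons sent is therefore
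\begin{equation}
\frac1L\sum_{k=1}^L\|\phi_k\|^2=\frac{\|v_y\|^2+o(1)}h .
\end{equation}
By Eq.~\eqref{value}, its average over the band is at most $[\ln2+\delta+o(1)]W/A$.

Let $\Pi_c$ be an eigenprojector of $H$. The probability of an alarm with result $c$ is
\[
\frac1L\sum_{k=1}^L\|\Pi_c\phi_k\|^2\left[\frac{2h\Gamma}{\Gamma^2+(y-c)^2}+o(h)\right]=2\Gamma\|\Pi_cu_y\|^2+o(1).
\]
These probabilities sum to $1-o(1)$. Their second moment about $y$ is $2\Gamma\|(H-y)u_y\|^2+o(1)$, which is at most $2\Gamma\|v_y\|^2+o(1)$. By Eq.~\eqref{value}, the mean of $(x_1-x)^2$ is at most $[\Gamma+o(1)]W^2$. Thus $|x_1-x|>\Gamma^{1/4}W$ has probability at most $\sqrt\Gamma+o(1)$.

We finish by running the strategy of Sec.~\ref{sec:single} with one change. Each center in its first step is drawn, with probability $1/2$, from the interval $|c-x_1|\le\Gamma^{1/4}W+D$, and otherwise as before. The mean number of these tests is $O(\Gamma^{1/4}W/A)$ if $|x_1-x|\le\Gamma^{1/4}W$, and $O(W/A)$ in any case, with absolute constants. Their average cost is therefore $O(\Gamma^{1/4}W/A)$. For fixed $\Gamma$ the mean number of checks is still $O(1)$, so the error analysis is unchanged. The total cost is at most
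\[
\big[\ln2+\delta+O(\Gamma^{1/4})\big]\frac WA+\frac{1+3\delta}{G\epsilon^2}+o(S).
\]
Since $\Gamma$ and $\delta$ can be arbitrarily small, Eq.~\eqref{Nall} follows.

\section{Conclusion}

We have found the asymptotically smallest number of photons with which a transition frequency can be measured when it is known only to lie in a band. It is the sum of a search cost $W\ln2/A$ and a refinement cost $1/(G\epsilon^2)$. The search cost dominates when $WG\epsilon^2\gg A$, and local Fisher-information bounds then underestimate the photon number by an arbitrarily large factor.

The two costs are reduced by different resources. For the Lorentzian line of Ref.~\cite{Dinani}, entangled multi-photon states lower the refinement cost below that of independent single photons at every optical depth except $d=2\alpha_*\approx3.19$, and photon counting suffices. They do not help in a single-pass search. Coherence between passes lowers the search cost by $1-\ln2\approx31\%$ at every density, and no strategy saves more.

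These statements assume linear response, a known line shape and ideal optics, and they count photons rather than time. The optimal search given here uses of order $(W/A)^2$ very weak passes and a general quantum memory. How much of its advantage survives with few passes or imperfect storage remains open.

\end{document}
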